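\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{que}{Question}
\newtheorem*{hyp}{Hypothesis H}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}

\title[Unique pairs of rational triangles]
{Schinzel's hypothesis and unique pairs of rational triangles
with equal perimeter and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(\rho)$ count, up to homothety, the pairs of non-congruent rational
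triangles with equal perimeter and area in which one triangle is
isosceles and the other has an angle of cosine $\rho$. Hirakawa and
Matsumura proved that $N(0)=1$, and thirty-five further cases of
uniqueness were recently established by computer. Assuming Schinzel's
Hypothesis H, we prove that the rational numbers $\rho$ with $N(\rho)=1$
are dense in $(-1,1)$. The angles come from a one-parameter family
governed by curves of genus $2$. We show unconditionally that, outside a
set of parameters of density zero, the pair is unique whenever the
Jacobian has rank $1$. Hypothesis H is used to produce fibres of rank
$1$, through a descent along three isogenies of abelian surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Perimeter and area do not determine a triangle, but they come close to
doing so once the sides are rational and the shapes are constrained.
Hirakawa and Matsumura~\cite{HM} showed that the right triangle
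$(135,352,377)$ and the isosceles triangle $(132,366,366)$ form, up to
homothety, the only pair of rational triangles of these two types sharing
both invariants.

Allen, Beaudry-Ogden, Bouchard, Fr\'ely, Lal\'in, Oyono-Montoki and
Ringeling~\cite{ABB} replaced the right angle by any angle $\theta$ with
$\rho=\cos(\theta)\in\Q$. In their terminology, a \emph{genuine pair}
consists of two non-congruent triangles with rational sides and with
equal perimeter and area, one having an angle $\theta$ and the other
being isosceles. The number of genuine pairs up to homothety is denoted
by $N(\rho)$. They found that $N(\rho)\ge1$ along the \emph{apex family}
\begin{equation}\label{eq:rho}
\rho(t)=1-\frac{2(t+1)^2}{(2t^2+t+1)^2},
\qquad t\in\Q\cap(-1,0),\quad t\ne-\tfrac12 .
\end{equation}
The pairs for $\rho(t)$ are governed by a curve $C_t$ of genus $2$, whose
Jacobian $J_t$ has generic rank $1$ \cite[Proposition~5.4]{ABB}. For
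thirty-five values of $t$, a $2$-descent and a Chabauty--Coleman
computation in \textsc{Magma} give $N(\rho(t))=1$
\cite[Theorem~8.1]{ABB}. These computations treat one angle at a time,
and leave the following question open.

\begin{que}
Is the genuine pair unique for infinitely many angles?
\end{que}

Our main result is an affirmative answer under Schinzel's
Hypothesis H on prime values of polynomials. More precisely, this
hypothesis implies that
\[
\{\rho\in\Q\cap(-1,1): N(\rho)=1\}\quad\text{is dense in }(-1,1)
\]
(Theorem~\ref{thm:main}). For the parameters $t$ that we construct,
$\rank J_t(\Q)=1$ and $\#C_t(\Q)=10$. We have not been able to remove the
hypothesis, and the unconditional form of the question remains open (see
Remark~\ref{rem:H}).

The passage from rank $1$ to uniqueness is unconditional. We prove that
\[
\rank J_t(\Q)=1\quad\Longrightarrow\quad N(\rho(t))=1
\]
for all $t$ outside a set of density zero
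(Theorem~\ref{thm:density-one}), and without exception when $\ord_5t=1$
(Theorem~\ref{thm:five}). Thus, for almost every apex angle, a second
pair can exist only if the rank jumps.

Two difficulties arise in a family. The first is that Chabauty's method
usually leaves $p$-adic solutions which are not rational points and which
vary with the curve. We avoid them by working at a prime where $C_t$
acquires a cusp. There the annihilating differential can be located
independently of $t$. The second is to bound the rank. We factor
multiplication by $2$ into three isogenies with constant kernels, and
shrink the three Selmer groups by inserting auxiliary primes of bad
reduction. One square class is invisible to this process, and we remove
it by the substitution $t=3u^2-1$.

The use of Hypothesis H and auxiliary primes to shrink Selmer groups is
due to Swinnerton-Dyer, and was developed for pencils of genus $1$ curves
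by Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer~\cite{CSS}.
Section~\ref{sec:selmer} adapts their method to abelian surfaces. Koymans
and Pagano~\cite{KP} and Zywina~\cite{Zy1,Zy2} combine descent with prime
values of linear forms to obtain unconditional results on ranks of
elliptic curves. Chabauty's method was carried out at primes of bad
reduction by Lorenzini and Tucker~\cite{LT}, and in a large family by
Poonen and Stoll~\cite{PS}. Hirakawa and Matsumura~\cite{HM2} determined
the rational points on infinite families of genus $2$ curves of rank $0$.

In Section~\ref{sec:curves} we write down the curves $C_t$ and ten
rational points on each of them. Section~\ref{sec:chabauty} contains the
unconditional uniqueness theorems. Section~\ref{sec:descent} sets up the
descent and computes its local conditions, and
Section~\ref{sec:classes} solves the corresponding problem over the
function field. Section~\ref{sec:selmer}, the only one that assumes
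Hypothesis H, proves the main theorem.

\section*{Data Availability Statement}
No data or computer calculations are used in the proofs.

\section{The apex curves}\label{sec:curves}

Put
\[
B=t^2+t+1,\qquad D=2t^2+t+1,\qquad E=2t^2+3t+3,\qquad R=t^2-3t-3,
\]
\[
r_1=-t^2,\qquad r_2=-t,\qquad r_3=t^2+t,\qquad r_4=B,
\]
and consider the curve
\[
C_t\colon\quad y^2=f(x)=F(x)G(x),\qquad
F(x)=\prod_{i=1}^4(x-r_i),\qquad G(x)=x^2+Bx+(t+1)B.
\]
This is a rescaling of the model used in \cite[Proposition~5.4]{ABB}. We
will repeatedly use the identities
\begin{equation}\label{eq:differences}
\begin{gathered}
r_1-r_2=t(1-t),\qquad r_1-r_3=-t(2t+1),\qquad r_2-r_3=-t(t+2),\\
r_4-r_1=D,\qquad r_4-r_2=(t+1)^2,\qquad r_4-r_3=1,\qquad
\operatorname{disc}G=BR,\\
G(r_1)=(t+1)^2,\qquad G(r_2)=D,\qquad G(r_3)=(t+1)^2D,\qquad G(r_4)=BE.
\end{gathered}
\end{equation}
They show that $C_t$ has genus $2$ for rational
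$t\notin\{0,\pm1,-2,-\frac12\}$.

Set $\sigma=D/(t+1)$, $\tau=\sigma^2-1=4t^2B/(t+1)^2$ and
$v=-2x/(t+1)$. From
\[
v^3-\tau v+2\tau+4\pm4\sigma
=(v+1\pm\sigma)\bigl(v^2-(1\pm\sigma)v+2(1\pm\sigma)\bigr)
\]
we obtain
\begin{equation}\label{eq:model}
(v^3-\tau v+2\tau+4)^2-16(\tau+1)=\Bigl(\frac2{t+1}\Bigr)^6f(x).
\end{equation}
The left side equals $4\tau^2$ at $v=0$ and $(\tau-3)^2$ at $v=1$. Hence
the points of $C_t$ with
\[
x\in\Bigl\{\infty,\ 0,\ -\frac{t+1}2,\ r_1,\ r_2,\ r_3,\ r_4\Bigr\}
\]
are rational. We call them the \emph{ten known points}.

\begin{prop}\label{prop:ten}
Let $t$ be as in \eqref{eq:rho}. If $C_t(\Q)$ consists of the ten known
points, then $N(\rho(t))=1$, and the genuine pair is
\begin{equation}\label{eq:pair}
(2t^2+t+1,\ 2t^2+t+1,\ 2t+2),\qquad(2t^2+3t+2,\ 2t^2+3t+2,\ -2t).
\end{equation}
\end{prop}

\begin{proof}
For $\rho=\rho(t)$ we have $\cot^2(\theta/2)=(1+\rho)/(1-\rho)=\tau$.
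Scale a pair to have perimeter $2$. Write the sides of the
$\theta$-triangle as $1-a_0,1-a_1,1-a_2$, with the first opposite
$\theta$, and those of the isosceles triangle as $1-a,1-a,2a$. The
half-angle formula and Heron's formula give
\[
a_0+a_1+a_2=1,\qquad a_1a_2=a_0/\tau,\qquad a_0^2/\tau=a^2(1-2a).
\]
With $v=a_0/a>0$ we get $2a=1-v^2/\tau$ and $a_0=va$. Thus $v$ determines
the pair. Moreover $4\tau^2(a_1-a_2)^2$ equals the left side of
\eqref{eq:model}, so the pair gives a point of $C_t(\Q)$ with $x<0$.

The negative $x$-coordinates of known points are $-(t+1)/2$, $r_1$ and
$r_3$. The first gives $a_0=a$ and $\{a_1,a_2\}=\{a,1-2a\}$, and the
second gives $a_1=a_2=a$. In both cases the triangles are congruent. The
third gives $a_0=t^2/B$, $a_1=a_2$ and $a=-t/(2B)$. After scaling by $2B$
this is \eqref{eq:pair}, which is genuine because $-1<t<0$ and
$t\neq-\frac12$.
\end{proof}

\section{Rank one and uniqueness}\label{sec:chabauty}

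If $p\ge5$ divides the numerator of $t$, then $C_t$ reduces modulo $p$ to
$y^2=x^3(x^3-1)$. This curve has a single singular point, a cusp at
$x=0$, and its normalization is
\[
\mathcal E\colon\quad w^2=x(x^3-1),\qquad w=y/x.
\]
Putting $X=-1/x$ identifies $\mathcal E$ with $Y^2=X^3+1$. By Euler's
theorem on that curve, $\mathcal E(\Q)$ consists of the six points with
$x\in\{0,1,-\frac12,\infty\}$.

\subsection{Chabauty's method at the cusp}

\begin{prop}\label{prop:chabauty}
Let $t\in\Q$, and let $p\ge5$ be a prime with $\ord_pt=1$. The difference
of the two points with $x=0$ has infinite order in $J_t(\Q)$. If
$\rank J_t(\Q)=1$, then every point of $C_t(\Q)$ whose $x$-coordinate
reduces modulo $p$ to $0$, $1$, $-\frac12$ or $\infty$ is a known point.
\end{prop}

\begin{proof}
Let $\iota$ be the hyperelliptic involution. For a regular differential
$\omega$ over $\Q_p$, let $\lambda_\omega(P)=\int_{\iota P}^P\omega$ be
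the integral defined by the logarithm of $J_t$. On an open disc of $C_t$
such integrals are computed by termwise integration, whatever the
reduction type \cite[Section~3]{KRZ}.

We first describe the points of $C_t(\Q_p)$ with $x\in p\Z_p$. For
$\xi\in\Z_p$ we have $f(t\xi)\equiv-t^3\xi(\xi^2-1)\pmod{p^4}$, which can
be a square only if $\xi\equiv0,\pm1\pmod p$. Hence
$x\in r_i+p^2\Z_p$ for some $i\le3$. For these $i$ we have
$\ord_pf'(r_i)=2$, and the points in question are parametrized by
$z\in\Z_p$ through
\[
x=r_i+f'(r_i)z^2,\qquad y=f'(r_i)z\sqrt{h_i(z)},\qquad
h_i(z)=\prod_{\substack{f(r)=0\\ r\ne r_i}}
\Bigl(1+\frac{f'(r_i)z^2}{r_i-r}\Bigr).
\]
Here $h_i\in1+pz^2\Z_p[pz^2]$, so the parametrization extends to the open
disc $|z|<\sqrt p$, and $dx/y=2h_i^{-1/2}dz$. Since
\[
\frac1{r_1-r_2}+\frac1{r_1-r_3}=\frac3{(1-t)(2t+1)}\in\Z_p,
\]
we have $h_1^{-1/2}=1+\sum_{j\ge1}c_jz^{2j}$ with
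$\ord_pc_j\ge\max(j,2)$.

Up to scaling, a nonzero differential has the form
\[
\omega=\Bigl(a+b\,\frac{x-r_1}{f'(r_1)}\Bigr)\frac{dx}y,
\qquad\min(\ord_pa,\ord_pb)=0.
\]
As $p\ge5$, both $c_j/(2j+1)$ and $c_j/(2j+3)$ lie in $p\Z_p$. On the
first disc we therefore have the congruence of power series
\begin{equation}\label{eq:cubic}
\lambda_\omega(z)=4\int_0^z(a+bz^2)h_1^{-1/2}\,dz
\equiv4\Bigl(az+\frac b3z^3\Bigr)\pmod p.
\end{equation}
The points with $x=0$ have $z=\pm z_0$, where
$z_0^2=t^2/f'(r_1)\equiv1\pmod p$. Taking $b=0$ gives
$\lambda_\omega(z_0)\ne0$, which proves the first assertion.

Now suppose that the rank is $1$, and choose $\omega\ne0$ annihilating
$J_t(\Q)$. Then $\lambda_\omega$ vanishes on $C_t(\Q)$. Evaluating
\eqref{eq:cubic} at $z_0$ gives $3a+b\equiv0\pmod p$, so $b$ is a unit.
By Strassmann's theorem, $0$ and $\pm z_0$ are the only zeros of
$\lambda_\omega$ in $\Z_p$, and they are known points.

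Since $b$ is a unit, we may rescale so that $\omega=(x-\kappa)\,dx/y$
with $\kappa\in p^2\Z_p$. For $i=2,3$ we have $\ord_p(r_i-\kappa)=1$, and
so on the $i$th disc
\[
\lambda_\omega(z)=4(r_i-\kappa)
\Bigl(z+\sum_{j\ge1}\frac{c_j'}{2j+1}z^{2j+1}\Bigr),
\qquad\ord_pc_j'\ge j.
\]
Its only zero in $\Z_p$ is $z=0$, the point $(r_i,0)$.

Finally, on the smooth locus $\omega$ reduces to $x\,dx/y=dx/w$, which
has no zeros on $\mathcal E$. Thus $\lambda_\omega$ is injective on the
$\Q_p$-points of each smooth residue disc. Each of the five discs above
$x=1,-\frac12,\infty$ contains a known point, and hence no other rational
point.
\end{proof}

\subsection{Two unconditional theorems}

\begin{thm}\label{thm:five}
Let $t\in\Q\cap(-1,0)$ with $\ord_5t=1$. If $\rank J_t(\Q)=1$, then
$\#C_t(\Q)=10$ and $N(\rho(t))=1$.
\end{thm}

\begin{proof}
Modulo $5$, the only residues not covered by
Proposition~\ref{prop:chabauty} are $x=3$ and $x=4$. For these,
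$x(x^3-1)$ is not a square. Now apply Proposition~\ref{prop:ten}.
\end{proof}

\begin{thm}\label{thm:density-one}
Order $\Q\cap(-1,0)$ by height. For all $t$ outside a subset of density
zero, if $\rank J_t(\Q)=1$, then $\#C_t(\Q)=10$ and $N(\rho(t))=1$.
\end{thm}

\begin{proof}
Let $T$ be an indeterminate. The group $\Lambda=J_T(\Q(T))$ is finitely
generated. Write $\Lambda_t\subset J_t(\Q)$ for its specialization.

Suppose that $\ord_pt=1$, with $p\ge5$. The special fibre of $C_t$ is
integral and its normalization map is bijective. Reduction of divisors
therefore defines a homomorphism
\[
\pi_p\colon J_t(\Q)\longrightarrow\Pic^0(\mathcal E_{\F_p}).
\]
Represent generators of $\Lambda$ by divisors. For a suitable integer
$M$, the closures of their components are finite and flat over a
neighbourhood of $T=0$ in the affine line over $\Z[1/M]$. For $p\nmid M$,
setting $T=t$ and reducing modulo $p$ then has the same effect as setting
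$T=0$ and reducing modulo $p$. Hence $\pi_p(\Lambda_t)$ lies in the image
of $\Pic^0(\mathcal E_\Q)$.

Fix such a prime $p$. For each prime $\ell$ dividing
$\#\mathcal E(\F_p)$, and each $g$ in a set of representatives of
$\Lambda/\ell\Lambda$, consider the finite $\Q(T)$-scheme $[\ell]^{-1}g$.
For $t$ outside a thin set $Z_p$, all rational points of the
specializations of these schemes come from $\Q(T)$-points. This says that
$J_t(\Q)/\Lambda_t$ has no $\ell$-torsion for any of these $\ell$.

Assume that $t\notin Z_p$, that $\ord_pt=1$, and that the rank is $1$. By
Proposition~\ref{prop:chabauty}, $\Lambda_t$ is infinite. Its index is
therefore finite and prime to $\#\mathcal E(\F_p)$, so
$\pi_p(J_t(\Q))=\pi_p(\Lambda_t)$. Applying this to $[P-\infty_+]$, we
see that every $P\in C_t(\Q)$ has the same reduction as a point of
$\mathcal E(\Q)$. By Proposition~\ref{prop:chabauty}, $P$ is a known
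point, and Proposition~\ref{prop:ten} applies.

Thin sets have density zero \cite[Section~9.7]{Serre}. For every $X$, the
upper density of the exceptional $t$ is thus at most the density of those
$t$ with $\ord_pt\ne1$ for all $p\nmid6M$, $p\le X$. This density is
\[
\prod_{p\le X,\ p\nmid6M}\Bigl(1-\frac{p-1}{p(p+1)}\Bigr),
\]
which tends to $0$ as $X\to\infty$.
\end{proof}

\section{A descent along three isogenies}\label{sec:descent}

\subsection{The descent maps}
Let $K$ be $\Q$ or one of its completions, let $t\in K$ be such that $f$
is separable, and write $J=J_t$. The classes
\[
T_{ij}=[(r_i,0)+(r_j,0)-\infty_+-\infty_-]
\]
generate a group $V\subset J(K)[2]$ of order $8$. For the Weil pairing,
$V$ is the orthogonal complement of $e=T_{12}+T_{34}$, the class defined
by the roots of $G$. Multiplication by $2$ factors as
\[
J\xrightarrow{\ \phi_1\ }A=J/\langle e\rangle
\xrightarrow{\ \phi_2\ }A'=J/V\xrightarrow{\ \phi_3\ }J.
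\]
The isogenies $\phi_1$ and $\phi_3$ are dual to each other, and $\phi_2$
is self-dual. Their kernels are constant, of orders $2$, $4$ and $2$. We
denote the Kummer maps of $\phi_3,\phi_2,\phi_1$ by
$\alpha,\beta,\gamma$, respectively. Counting kernels and cokernels gives
\begin{equation}\label{eq:rank}
\rank J(\Q)=\dim\alpha(J(\Q))+\dim\beta(A'(\Q))+\dim\gamma(A(\Q))-4,
\end{equation}
where dimensions are taken over $\F_2$.

The maps $\alpha$ and $\gamma$ take values in $K^\times/K^{\times2}$. By
pairing $V/\langle e\rangle$ with $T_{12},T_{13},T_{14}$, we view the
values of $\beta$ as triples $(b_2,b_3,b_4)$ of square classes with
product $1$. Pairing a Kummer class with a $2$-torsion point amounts to
evaluating the corresponding factor of $f$ on a divisor \cite{Schaefer}.
Thus $\alpha$ is evaluation of $G(x)$, or equivalently of $F(x)$. The
image of $\beta$ is obtained by evaluating
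\[
\bigl((x-r_1)(x-r_2),\ (x-r_1)(x-r_3),\ (x-r_1)(x-r_4)\bigr)
\]
on $\phi_3(A'(K))=\ker\alpha$. As usual, the points at infinity
contribute $1$, and the value of $x-r_i$ at $(r_i,0)$ is read as
$f'(r_i)$.

By \eqref{eq:differences}, the image of $\alpha$ contains
$G(0)=(t+1)B$, $BE$ and $D$. The image of $\gamma$ contains
$\operatorname{disc}G=BR$, which is the Kummer class of $\phi_1(T)$ for
any $T\in J[2]\setminus V$. Modulo squares,
\[
f'(r_1)=(1-t)(2t+1)D,\qquad f'(r_2)=(t-1)(t+2)D.
\]
Since $\alpha(T_{23})=1$, evaluation at $T_{23}$ shows that the image of
$\beta$ contains
\[
b^*=\bigl(t(2t+1)D,\ t(t-1)D,\ (t-1)(2t+1)\bigr).
\]
If $\alpha(T_{12})=D$ is a square in $K$, then it also contains
\[
b^{**}=\bigl((2t+1)(t+2),\ -t(t+2),\ -t(2t+1)\bigr).
\]

For $K=\Q_v$, denote the three images by $L_v^\alpha$, $L_v^\beta$ and
$L_v^\gamma$. By Tate's local duality \cite[Chapter~I]{Milne},
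$L_v^\alpha$ and $L_v^\gamma$ are exact annihilators for the Hilbert
symbol, and $L_v^\beta$ is its own exact annihilator for
\begin{equation}\label{eq:pairing}
\langle b,b'\rangle_v=(b_i,b_j')_v\,(b_j,b_i')_v .
\end{equation}
This pairing does not depend on the choice of $i\neq j$. In particular,
$\dim L_p^\beta=2$ for odd $p$.

The three local images are locally constant in $t\in\Q_v$. Indeed, a
point of one fibre extends to a continuous local section, along which its
Kummer class is constant. Each image can therefore only grow under a
small change of $t$, and duality forces equality.

We write $\Sel^\alpha$, $\Sel^\beta$ and $\Sel^\gamma$ for the groups of
global classes lying in the corresponding local image at every place.

\subsection{The local conditions}
From now on we put
\[
t=3u^2-1.
\]
Then $(t+1)B=3B$ modulo squares, and
\[
B=B_+B_-,\quad B_\pm=3u^2\pm3u+1,\qquad
R=R_+R_-,\quad R_\pm=3u^2\pm3u-1.
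\]
The singular fibres lie above the twelve closed points
\[
\PP=\{t,\ t-1,\ 2t+1,\ t+2,\ \infty,\ u,\ D,\ E,\ B_+,\ B_-,\ R_+,\ R_-\}
\]
of the $u$-line, where a finite point is named by its polynomial in $u$.
These polynomials are irreducible. For the two quartics this follows from
the residue fields computed in Section~\ref{sec:classes}. We write $K_P$
for the residue field of $P\in\PP$, and put
\[
c_{t-1}=c_{2t+1}=3,\qquad c_{t+2}=-42,\qquad c_P=1\text{ otherwise}.
\]

Let $\Sigma$ consist of the real place, the primes below $1000$, and the
primes dividing the discriminants and pairwise resultants of the eleven
polynomials. We say that $u\in\Q_p$ has \emph{type} $P\ne\infty$ if
$u\in\Z_p$ and $\ord_pP(u)=1$, and type $\infty$ if $\ord_pu=-1$. At odd
primes of good reduction, all three local images consist of the
unramified classes, that is, those of even valuation.

\begin{lem}\label{lem:local}
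Let $p\notin\Sigma$, let $u\in\Q_p$ have type $P$, and suppose that $c_P$
is a square modulo $p$. Then the local images are those given in
Table~\ref{tab:local}.
\end{lem}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$P$ & $L_p^\alpha$ & $L_p^\gamma$ & $L_p^\beta$\\
\midrule
$t$ & unramified & unramified & $\langle b^*,b^{**}\rangle$\\
$t-1$ & unramified & unramified & $b_2=1$\\
$2t+1$ & unramified & unramified & $b_3=1$\\
$t+2$ & unramified & unramified & $b_4=1$\\
$\infty$ & all & $1$ & $b_2=1$\\
$u$ & all & $1$ & $b_3=1$\\
$D$ & all & $1$ & $b_4=1$\\
$E$ & all & $1$ & unramified\\
$B_\pm$ & $\langle3B\rangle$ & $\langle BR\rangle$ & unramified\\
$R_\pm$ & $1$ & all & unramified\\
\bottomrule
\end{tabular}
\medskip
\caption{The local images at a prime of type $P$.}
\label{tab:local}
\end{table}

\begin{proof}
The substitution $u\mapsto1/(3u)$ sends $t$ to $-t/(t+1)$. It divides the
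roots of $f$ by $(t+1)^2$ and interchanges $r_2$ and $r_3$. The row
$\infty$ therefore follows from the row $u$, and we may assume that
$u\in\Z_p$.

We use three observations. In the first two, $f=f_1f_2$ with
$f_1,f_2\in\Z_p[x]$ monic, of even degree and coprime modulo $p$.
\begin{enumerate}
\item Evaluation of $f_1$ on $J(\Q_p)$ is unramified. Indeed, consider a
non-Weierstrass affine point over a finite extension of $\Q_p$. If $x$ is
not integral, then $f_1(x)$ is a square. Otherwise one of $f_1(x),f_2(x)$
is a unit, and their product is a square.
\item If moreover $f_1\equiv(x-c)^2$ and $f_2(c)$ is a square modulo $p$,
then evaluation of $f_1$ is trivial. Indeed, $f_1(x)$ is a square when
$x$ does not reduce to $c$, and $f_2(x)$ is a square when it does.
\item If $P\ne B_\pm,R_\pm$, then $L_p^\alpha$ contains the non-square
unit class. It suffices to find $x\in\F_p$ at which $F$ and $G$ are both
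non-squares. Here $G$ is separable modulo $p$. For $P=u,D$, the
reduction of $F$ is $G$ times a square, and the claim is clear. In the
other cases none of $F,G,FG$ reduces to a square, and the Weil bound for
character sums applies since $p>1000$.
\end{enumerate}

By duality, the column $L_p^\gamma$ follows from the column $L_p^\alpha$.
The resultant of $F$ and $G$ is $(t+1)^4D^2BE$, so (1) and (3) give
$L_p^\alpha$ in the first four rows. In the rows $D$ and $E$, the group
$L_p^\alpha$ contains the ramified class $D$ or $BE$. In the row $u$ we
have $f(p)\in p^2(1+p\Z_p)$ and $\ord_pG(p)=1$, so it again contains a
ramified class. Together with (3), this settles these three rows. In the
rows $B_\pm$, the classes $3B\in L_p^\alpha$ and $BR\in L_p^\gamma$ are
nontrivial, and the two dimensions add up to $2$. In the rows $R_\pm$,
the group $L_p^\alpha$ is unramified by (1) and orthogonal to the
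ramified class $BR$, so it is trivial.

For $L_p^\beta$ it is enough to prove one inclusion, since every entry
has dimension $2$. In the row $t$ we have $D\equiv1\pmod p$, and
$b^*,b^{**}$ are independent. In the rows $E,B_\pm,R_\pm$, the roots
$r_1,r_2,r_3$ remain simple modulo $p$, and (1) applies. In the rows
$t-1$, $2t+1$, $t+2$, $u$, $D$ we apply (2) to $f_1=(x-r_i)(x-r_j)$ with
\[
\{i,j\}=\{1,2\},\ \{1,3\},\ \{2,3\},\ \{2,4\},\ \{1,4\},
\]
for which $f_2(c)\equiv48,\ \frac3{16},\ -42,\ 4,\ (t+1)^4$,
respectively. Complementary pairs of indices define the same map on
$\ker\alpha$, and the result follows.
\end{proof}

\begin{rem}\label{rem:small}
Two of these arguments will be used at small primes. If
$u\equiv8\pmod{49}$, then $3B=7$ modulo squares in $\Q_7$ and $R$ is a
unit. The argument for the rows $B_\pm$ gives
$L_7^\alpha=\langle7\rangle$. If $u\equiv2\pmod{121}$, then
$\ord_{11}t=1$. The argument for the row $t$ gives, in the coordinates
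$(b_2,b_4)$,
\[
L_{11}^\beta=\{(1,1),\ (t,-1),\ (2,-t),\ (2t,t)\}.
\]
\end{rem}

\section{Square classes over the function field}\label{sec:classes}

Fix a nonempty open interval $I\subset(0,1/\sqrt3)$. By weak
approximation, choose $u_0\in I\cap\Q$ which has type $D$ at some prime
outside $\Sigma$ and type $R_+$ at another. Let
\[
\Gamma\subset\Q(u)^\times/\Q(u)^{\times2}
\]
be generated by $\Q^\times$, the eleven polynomials in $\PP$, and
$u-u_0$. A class $d\in\Gamma$ is \emph{unramified} at $P\in\PP$ if it has
even order there. It then has a value $d(P)\in K_P^\times/K_P^{\times2}$.
We write $d(0)$ for the value at $u=0$. Whenever we prescribe $d(P)$, it
is understood that $d$ is unramified at $P$.

If $d(P)=1$ for $P=D$ or $P=R_+$, then $d$ does not involve $u-u_0$. To
see this, take norms from $K_P$ to $\Q$. Constants have square norm, and
the other polynomials in $\PP$ have norms which are units outside
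$\Sigma$. On the other hand, the norm of $u-u_0$ has odd valuation at a
prime outside $\Sigma$.

\begin{lem}\label{lem:alpha}
Let $d\in\Gamma$ be unramified at $t$, $t-1$, $2t+1$ and $t+2$, with
$d(R_+)=d(R_-)=1$. Then $d\in\langle3B,BE,D,21\rangle$.
\end{lem}

\begin{proof}
Both residue fields are $\Q(\sqrt{21})$, and in them $B=12u^2$,
$E=27u^2$ and $D=21u^2$. Thus $3B$, $BE$ and $D$ satisfy the hypotheses.
After multiplying by them, we may assume that $d=c\,u^aB_+^i$ with
$c\in\Q^\times$ and $a,i\in\{0,1\}$.

We have $B_+=2$ at $R_+$ and $B_+=6u^2$ at $R_-$. Since $u$ has norm
$-\frac13$, it follows that $a=0$. If $i=1$, then $2c$ and $6c$ are both
squares in $\Q(\sqrt{21})$, which is impossible. Hence $d=c\in\{1,21\}$.
\end{proof}

\begin{rem}
Over the $t$-line, the analogous group contains the additional class
$3(t+1)$, which equals $t^2$ when $R=0$. This is the reason for the
substitution $t=3u^2-1$.
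\end{rem}

\begin{lem}\label{lem:gamma}
Let $\Delta$ be the group of $d\in\Gamma$ which are unramified at all
$P\in\PP\setminus\{B_\pm,R_\pm\}$ and satisfy $d(E)=1$. Then $\Delta$ is
finite, and its only elements with $d(0)=d(\infty)=1$ are $1$ and $BR$.
\end{lem}

\begin{proof}
Such a class has the form $d=c\,R_+^aR_-^bB_+^iB_-^j$. For given
exponents, the condition at $E$ leaves finitely many square classes $c$.

We have $d(0)=(-1)^{a+b}c$ and $d(\infty)=3^{a+b+i+j}c$. If both are
trivial, then $d\in\langle B,R\rangle$. At $E$ we have
\[
9u^2=-2t^2,\qquad K_E=\Q(\sqrt{-15},\sqrt{-2}),\qquad B=t^2/3,\qquad R=3t^2.
\]
Since $3$ is not a square in $K_E$, the classes $B$ and $R$ are excluded.
\end{proof}

For each of the six rows of Table~\ref{tab:local} whose last entry reads
$b_i=1$, put $i(P)=i$.

\begin{lem}\label{lem:beta}
Let $b=(b_2,b_3,b_4)\in\Gamma^3$ have product $1$ and be unramified at
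$E$, $B_\pm$ and $R_\pm$. Suppose that $b_{i(P)}(P)\in\{1,c_P\}$ for each
of these six points $P$. Then $b$ lies in the group generated by
\[
b^*,\qquad b'=(2D,\ 2D,\ 1),\qquad
b''=\bigl(3(t+2),\ 2t(t-1)(t+2),\ 6t(t-1)\bigr).
\]
\end{lem}

\begin{proof}
At $t-1$, $2t+1$, $t+2$, $\infty$, $u$, $D$, the relevant coordinate of
$b^*$ has the values $3,3,1,1,1,1$. So $b^*$ satisfies the hypotheses.
After multiplying by it if necessary, we may write
\[
b_4=c\,t^i(t-1)^au^m,\qquad c\in\Q^\times,\quad i,a,m\in\{0,1\}.
\]

At $D$, the element $t$ generates $k=\Q(\sqrt{-7})$ and has norm
$\frac12$. Moreover,
\[
t(t-1)=-(t+1)^2,\qquad u^2=-\tfrac23t^2,\qquad K_D=k(\sqrt{-6}).
\]
The norm of $b_4(D)$ from $K_D$ to $k$ is $6^m$ modulo squares, so $m=0$.
Then $(-1)^ac\,t^{i+a}$ is a square or $-6$ times a square in $k$. Taking
norms to $\Q$ gives $a=i$. Hence $(-1)^ic$, and with it $6^ic$, lies in
the group $\{1,-7,-6,42\}$.

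At $t+2$ the residue field is $\Q(\sqrt{-3})$ and $b_4$ has the value
$6^ic$. Hence $6^ic\in\{1,-3,-42,14\}$. The two groups meet trivially, so
$b_4=(6t(t-1))^i$.

Now $b_2=b_3b_4$ is unramified at $2t+1$ and at $u$. By hypothesis it is
also unramified at $t-1$, and $b_2(\infty)=1$. The leading coefficients
of $t$, $t+2$ and $D$ in $u$ are $3$, $3$ and $18$. Therefore
\[
b_2=(3t)^j\bigl(3(t+2)\bigr)^n(2D)^l,\qquad j,n,l\in\{0,1\}.
\]
At $u=0$ we have $t=-1$, so $1=b_3(0)=(-1)^j3^{i+j+n}$. Thus $j=0$ and
$n=i$, and $b=(b')^l(b'')^i$.
\end{proof}

\section{A dense set of angles with a unique pair}\label{sec:selmer}

Throughout this section we assume the following conjecture of
Schinzel~\cite{SS}.

\begin{hyp}
Let $g_1,\dots,g_k\in\Z[n]$ be irreducible nonconstant polynomials with
positive leading coefficients. If no prime divides $g_1(n)\cdots g_k(n)$
for every integer $n$, then $g_1(n),\dots,g_k(n)$ are simultaneously
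prime for infinitely many positive integers $n$.
\end{hyp}

\subsection{Marked parameters}
We use the coordinate $s=1/(u-u_0)$. Each $P\in\PP$ is then defined by a
monic irreducible polynomial $F_P(s)$, with a root $\xi_P\in K_P$.
Explicitly,
\[
F_\infty=s,\qquad F_P=s^{\deg P}P(u)/P(u_0)\quad(P\ne\infty).
\]
The group $\Gamma$ is generated by $\Q^\times$ and the $F_P$. A class is
unramified at $P$ exactly when it does not involve $F_P$.

Let $S_0\supset\Sigma$ be a finite set of places outside which $u_0$, the
numbers $P(u_0)$, and the discriminants and pairwise resultants of the
$F_P$ are units. We impose the following conditions on $u$.
\begin{enumerate}
\item[(a)] We have $u\in I$, and $s$ is larger than all real roots of the
$F_P$.
\item[(b)] We have $u\equiv8\pmod{49}$ and $u\equiv2\pmod{121}$.
\item[(c)] For each $d\in\Delta\setminus\{1,BR\}$, use
Lemma~\ref{lem:gamma} to choose $P\in\{u,\infty\}$ with $d(P)\ne1$.
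Choose a new prime $\ell_d$ at which $d(P)$ is a non-square unit, and add
it to $S_0$. We require $u$ to have type $P$ at $\ell_d$.
\end{enumerate}

A \emph{marked parameter} is an $S_0$-integer $s$ satisfying (a)--(c),
with $\prod_PF_P(s)$ squarefree outside $S_0$, together with a prime
$p_P\notin S_0$ dividing $F_P(s)$ for each $P\in\PP$. Then $u$ has type
$P$ at every prime outside $S_0$ dividing $F_P(s)$, and $C_t$ has good
reduction at the remaining primes outside $S_0$. We call $s$ \emph{split}
if $c_P$ is a square modulo $p_P$ for every $P$.

Given a marked parameter, let $S$ consist of $S_0$ and the primes
dividing $\prod_PF_P(s)$ other than the $p_P$. Let
$\Gamma_S\subset\Gamma$ be generated by the $S$-units and the $F_P$.
Evaluation at $s$ identifies $\Gamma_S$ with the group of rational square
classes unramified outside $S$ and the $p_P$. We may therefore regard the
Selmer groups at $s$ as subgroups
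\[
\Sel^\alpha(s),\ \Sel^\gamma(s)\subset\Gamma_S,\qquad
\Sel^\beta(s)\subset\Gamma_S^3.
\]
This allows us to compare them for different values of $s$.

We use Hypothesis H in the following standard form. Let $S'\supset S_0$
be finite. For each prime $p\in S'$, let $s_p\in\Q_p$ be distinct from
the roots of the $F_P$. Then there are arbitrarily large $S'$-integers
$s$, arbitrarily close to every $s_p$, such that each $F_P(s)$ is an
$S'$-unit times a prime outside $S'$.

To deduce this, choose an $S'$-integer $s_1$ close to the $s_p$, and let
$M$ be a high power of the product of the primes in $S'$. Then
$F_P(s_1+Mn)$ is a positive $S'$-unit times a polynomial $g_P\in\Z[n]$
whose values are prime to $S'$. The product of the $g_P$ has degree $26$,
and its leading coefficient is an $S'$-unit. It therefore has no fixed
prime divisor, and Hypothesis H applies. Taking $S'=S_0$ shows that
marked parameters exist.

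\begin{lem}\label{lem:insert}
Let $s$ be a marked parameter, let $Q\in\PP$, and let $\mathfrak l$ be a
degree-one prime of $K_Q$ above a prime $\ell\notin S$. There is a marked
parameter $s'$, with marked primes $p_P'$ and with $S'=S\cup\{\ell\}$,
having the following properties.
\begin{enumerate}
\item It has type $Q$ at $\ell$, and $s'\equiv\xi_Q\pmod{\mathfrak l}$.
\item At each $v\in S$, the three local images and the evaluation map
$\Gamma_S\to\Q_v^\times/\Q_v^{\times2}$ are the same for $s$ and $s'$.
\item If $d\in\Gamma_S$ is unramified at $P$, then
\[
\Bigl(\frac{d(s')}{p_P'}\Bigr)=\Bigl(\frac{d(s)}{p_P}\Bigr)
\quad\text{for }P\ne Q,\qquad
\Bigl(\frac{d(s')}{p_Q'}\Bigr)\Bigl(\frac{d(s')}{\ell}\Bigr)
=\Bigl(\frac{d(s)}{p_Q}\Bigr)\quad\text{for }P=Q.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take $s_p=s$ for the primes of $S$, and take $s_\ell\in\Z_\ell$ with
$\ord_{\mathfrak l}(s_\ell-\xi_Q)=1$. The preceding form of Hypothesis H
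gives a marked parameter $s'$ satisfying (1). If the approximation is
close enough, then (2) holds by local constancy and by (a). We can also
ensure that $(s'-\xi_P)/(s-\xi_P)$ is a square at every place of $K_P$
above $S$.

For (3), represent $d$ by an $S$-unit times a product of polynomials
$F_{P'}$ with $P'\ne P$. Then $d(\xi_P)$ is an $S$-unit of $K_P$. Apply
Hilbert reciprocity over $K_P$ to
\[
\bigl(d(\xi_P),\,s-\xi_P\bigr)\qquad\text{and}\qquad
\bigl(d(\xi_P),\,s'-\xi_P\bigr).
\]
The local symbols above $S$ agree. Outside $S$, the element $s-\xi_P$ is
integral and has norm $F_P(s)$. It therefore has valuation $1$ at one
degree-one prime above $p_P$, and is a unit elsewhere. The symbol at that
prime is $\bigl(\frac{d(s)}{p_P}\bigr)$. The same holds for $s'$, with an
additional contribution from $\mathfrak l$ when $P=Q$.
\end{proof}

It follows that split marked parameters exist. Indeed, the residue fields
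at $t-1$, $2t+1$ and $t+2$ are $\Q(\sqrt6)$, $\Q(\sqrt6)$ and
$\Q(\sqrt{-3})$, and in each of them $c_Q$ is a non-square. Choosing
$\mathfrak l$ inert in $K_Q(\sqrt{c_Q})$ changes the sign of
$\bigl(\frac{c_Q}{p_Q}\bigr)$ and preserves the other two signs.

\subsection{Shrinking the Selmer groups}

\begin{prop}\label{prop:minimal}
There is a split marked parameter $s$ such that
\begin{enumerate}
\item $b_{i(Q)}(Q)\in\{1,c_Q\}$ for all $b\in\Sel^\beta(s)$ and all six
points $Q$ at which $i(Q)$ is defined;
\item $d(R_+)=d(R_-)=1$ for all $d\in\Sel^\alpha(s)$;
\item $d(E)=1$ for all $d\in\Sel^\gamma(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
These values are defined, by Table~\ref{tab:local} at the marked primes.
Choose a split marked parameter $s$ for which
\[
\bigl(\dim\Sel^\beta(s),\ \dim\Sel^\alpha(s)+\dim\Sel^\gamma(s)\bigr)
\]
is minimal in the lexicographic order.

Let $Q\notin\{t,B_\pm\}$, and let $s'$ be given by
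Lemma~\ref{lem:insert} for a prime $\mathfrak l$ at which $c_Q$ is a
square. Then $s'$ is split, and the row $Q$ of Table~\ref{tab:local}
applies at both $\ell$ and $p_Q'$. We record three facts about $s'$.

\smallskip
\emph{(A) A Selmer element for $s$ satisfies the local conditions for
$s'$ at all places other than $\ell$ and $p_Q'$.}
At the places of $S$ this is Lemma~\ref{lem:insert}(2), and at good
primes it is clear. For $P\ne Q$, identify the square classes of
$\Q_{p_P}$ and $\Q_{p_P'}$ by matching $F_P(s)$ with $F_P(s')$ and units
with units. By Lemma~\ref{lem:insert}(3), this identification respects
evaluation on $\Gamma_S$. It therefore respects every entry of the table.

\smallskip
\emph{(B) A Selmer element for $s'$ whose coordinates lie in $\Gamma_S$
is a Selmer element for $s$.}
Away from $p_Q$ the argument for (A) applies. In the row $Q$, each
condition asks only that a coordinate be unramified or be trivial. The
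former means that it does not involve $F_Q$. A coordinate which is
trivial at both $\ell$ and $p_Q'$ is trivial at $p_Q$, by
Lemma~\ref{lem:insert}(3).

\smallskip
\emph{(C) A class $d\in\Gamma_{S'}$ lies in $\Gamma_S$ if and only if
$\ord_\ell d(s')+\ord_{p_Q'}d(s')$ is even.}
Indeed, among the generators of $\Gamma_{S'}$, this sum is odd only for
$\ell$.

\smallskip
Suppose that (1) fails for $b$ and $Q$, and put $i=i(Q)$. By Chebotarev's
theorem, we may choose $\mathfrak l$ at which $c_Q$ is a square and
$b_i(Q)$ is not. Since $b_i(s)$ is a square at $p_Q$,
Lemma~\ref{lem:insert} shows that $b_i(s')$ is a non-square unit at both
$\ell$ and $p_Q'$. In particular, $b\notin\Sel^\beta(s')$.

Let $a\in\Sel^\beta(s')$. By (A), the pairing \eqref{eq:pairing} of
$b(s')$ with $a(s')$ is trivial away from $\ell$ and $p_Q'$. At these two
primes $a_i(s')$ is a square, so the pairing equals $(-1)^{\ord a_j(s')}$
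for either $j\ne i$. Hilbert reciprocity and (C) show that
$a\in\Gamma_S^3$. By (B), $\Sel^\beta(s')\subsetneq\Sel^\beta(s)$, which
contradicts minimality.

Suppose next that (2) fails for $d$ and $Q=R_\pm$. Choose $\mathfrak l$
at which $d(Q)$ is a non-square. As before, $d(s')$ is a non-square unit
at $\ell$ and $p_Q'$. The elements of $\Sel^\alpha(s')$ and
$\Sel^\beta(s')$ are unramified at both primes, so (C) and (B) give
\[
\Sel^\alpha(s')\subsetneq\Sel^\alpha(s),\qquad
\Sel^\beta(s')\subset\Sel^\beta(s).
\]
For $a\in\Sel^\gamma(s')$, the symbol $(d(s'),a(s'))_v$ is trivial away
from $\ell$ and $p_Q'$, by (A) and duality. Reciprocity and (C) give
$a\in\Gamma_S$, and so $\Sel^\gamma(s')\subset\Sel^\gamma(s)$ by (B).
This again contradicts minimality.

Assertion (3) follows from the same argument, with $Q=E$ and with
$\alpha$ and $\gamma$ interchanged.
\end{proof}

\subsection{The main theorem}

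\begin{thm}\label{thm:main}
Assume Hypothesis H. The set of $t\in\Q\cap(-1,0)$ for which
\[
\rank J_t(\Q)=1,\qquad\#C_t(\Q)=10\qquad\text{and}\qquad N(\rho(t))=1
\]
is dense in $(-1,0)$. Consequently, the rational numbers $\rho$ with
exactly one genuine pair are dense in $(-1,1)$.
\end{thm}

\begin{proof}
Let $s$ be given by Proposition~\ref{prop:minimal}, with corresponding
$u\in I$ and $t=3u^2-1$. By that proposition and by
Table~\ref{tab:local} at the marked primes, the three Selmer groups
satisfy the hypotheses of Lemmas~\ref{lem:alpha}, \ref{lem:gamma} and
\ref{lem:beta}.

The group $\Sel^\alpha(s)$ contains $\langle3B,BE,D\rangle$ and is
contained in $\langle3B,BE,D,21\rangle$. By Remark~\ref{rem:small},
$L_7^\alpha=\langle7\rangle$, which does not contain $21$. Thus
\[
\Sel^\alpha(s)=\langle3B,BE,D\rangle.
\]
The group $\Sel^\gamma(s)$ is contained in $\Delta$. By (c), each
$d\in\Delta\setminus\{1,BR\}$ is a non-square at $\ell_d$, where the
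local image of $\gamma$ is trivial. Thus
\[
\Sel^\gamma(s)=\langle BR\rangle.
\]
The group $\Sel^\beta(s)$ contains $b^*$ and is contained in
$\langle b^*,b',b''\rangle$. In $\Q_{11}$, the number $3$ is a square and
$2$ is not. In the coordinates $(b_2,b_4)$, the classes $b'$, $b''$ and
$b'b''$ therefore become $(2,1)$, $(2,-2t)$ and $(1,-2t)$. By
Remark~\ref{rem:small}, none of these lies in $L_{11}^\beta$. Thus
\[
\Sel^\beta(s)=\langle b^*\rangle.
\]
Formula \eqref{eq:rank} now gives $\rank J_t(\Q)\le3+1+1-4=1$. Since
$\ord_{11}t=1$, Proposition~\ref{prop:chabauty} shows that equality
holds.

Suppose that $(x,y)\in C_t(\Q)$ is not a known point. By
Proposition~\ref{prop:chabauty} with $p=11$, the coordinate $x$ is
$11$-integral and $x\not\equiv0,1,5\pmod{11}$. The class of $G(x)$ lies
in $\langle3B,BE,D\rangle$. Since $B\equiv D\equiv1$ and
$E\equiv3\pmod{11}$, it is a square in $\Q_{11}$. Hence both
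\[
G(x)\equiv x^2+x+1\qquad\text{and}\qquad F(x)\equiv x^3(x-1)
\]
are nonzero squares modulo $11$. For $x\equiv2,3,4,6,7,8$, the first
takes the non-square values $7,2,10,10,2,7$. For $x\equiv9,10$, the
product $x(x-1)$ takes the non-square values $6,2$. This contradiction
shows that $C_t(\Q)$ consists of the ten known points. By
Proposition~\ref{prop:ten}, $N(\rho(t))=1$.

The interval $I\subset(0,1/\sqrt3)$ was arbitrary, so these values of $t$
are dense in $(-1,0)$. Finally, $\rho$ is continuous on $[-1,0]$, with
$\rho(-1)=1$ and $\rho(0)=-1$. The corresponding values $\rho(t)$ are
therefore dense in $(-1,1)$.
\end{proof}

\begin{rem}\label{rem:H}
Hypothesis H is used only for systems obtained from the twelve
polynomials $F_P$ by a linear substitution. Two of these are linear,
eight are quadratic and two are quartic. Such systems are beyond the
reach of the theorems on linear forms used in \cite{KP,Zy1,Zy2}, and also
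of the theorem of Achenjang and Woo~\cite{AW}, which allows one quadratic
form. By Theorem~\ref{thm:five}, an unconditional answer to the Question
would follow from any proof that $J_t(\Q)$ has rank $1$ for infinitely
many $t\in(-1,0)$ with $\ord_5t=1$.
\end{rem}

\end{document}
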